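# A short proof of the Edgeworth expansion for Fourier transforms of linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faÿ proved an Edgeworth expansion for the joint density of the tapered discrete Fourier transforms of a linear process with short or long memory. He deduced that the log-periodogram (GPH) estimator attains the optimal mean square rate for non-Gaussian data. We give short, self-contained proofs of these results. They include the expansion for infinite weighted sums that the original proof quotes from another paper. The argument also needs weaker hypotheses.

## 1. Statements and earlier work

### 1.1 Setting

Let $(Z_j)_{j\in\mathbb Z}$ be i.i.d. with mean $0$, variance $1$, characteristic function $\phi$ and cumulants $\kappa_l$. Throughout, for some integer $s\ge3$ and some $p\ge1$,

$$E|Z_0|^s<\infty,\qquad \int_{\mathbb R}|\phi|^p<\infty. \tag{Z}$$

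Consider a sum $S=\sum_jU_jZ_j$ with square-summable weights $U_j\in\mathbb R^D$ and invertible covariance $V=\sum_jU_jU_j^\top$. Put

$$A_l(t)=\frac{\kappa_{l+2}}{(l+2)!}\sum_j(iU_j\cdot t)^{l+2},\qquad 1\le l\le s-3.$$

Let $Q(t)$ be the sum of the coefficients of $z^0,\dots,z^{s-3}$ in $\exp(\sum_lz^lA_l(t))$. The *Edgeworth approximation* $\mathcal E_s$ of $S$ is the function with Fourier transform

$$\widehat{\mathcal E}_s(t)=Q(t)\,e^{-t^\top Vt/2}.$$

In the notation of [BR] and [F], $\mathcal E_s=P_0+\dots+P_{s-3}$, where $P_0=\varphi_V$ is the $N(0,V)$ density.

Let $X_t=\sum_j\psi_jZ_{t-j}$, with real square-summable coefficients. Its transfer function $\psi(x)=\sum_j\psi_je^{ijx}$ is assumed continuous on $(0,\pi]$. Note that $|\psi|$ is even. Fix an integer $r\ge0$ (the taper order), $\vartheta\in(0,\pi]$ and $K\ge1$. We assume

$$|\psi(x)|\le Kx^{-d}\ \text{ on }(0,\pi],\qquad |\psi(x)|\ge K^{-1}x^{-d}\ \text{ on }(0,\vartheta], \tag{1}$$

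together with one of the following.

- **(SM)** $d=0$ and $\sum_j|\psi_j|\le K$.
- **(LM)** $r\ge1$ and $\Delta\le d\le\delta$, where $-r<\Delta\le0<\delta<1/2$ are fixed.

Write $\lambda_y=2\pi y/n$ for real $y$. Let $h_t=(1-e^{2\pi it/n})^r$ and $n_r=n\binom{2r}{r}$, so that $\sum_{t=1}^n|h_t|^2=n_r$ for $n>r$. Call an integer $k$ *admissible* if

$$1\le k\le\tilde n:=\lfloor(n-2r-1)/2\rfloor\quad\text{and}\quad\lambda_k\le\vartheta.$$

For such $k$, the normalized Fourier transform is

$$\omega_k=\frac{1}{\sqrt{n_r}\,|\psi(\lambda_k)|}\sum_{t=1}^nh_tX_te^{it\lambda_k}.$$

For admissible $k_1<\dots<k_u$, let $S_n(\mathbf k)=(\omega_{k_1},\dots,\omega_{k_u})\in\mathbb C^u=\mathbb R^{2u}$, and let $V_n(\mathbf k)$ be its real covariance matrix.

Positive constants $c,C,N$ may change from line to line. They depend only on the law of $Z_0$ and the fixed parameters $s,p,r,u,K,\vartheta,\Delta,\delta$, and on $\beta$ in Theorem 2.

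### 1.2 Results

**Theorem 1 (Edgeworth expansion).** *Assume (Z), (1), and (SM) or (LM). For all $n\ge N$ and all admissible $k_1<\dots<k_u$, the vector $S_n(\mathbf k)$ has a continuous density $q$, and*

$$\sup_{x\in\mathbb R^{2u}}(1+|x|^s)\,|q(x)-\mathcal E_s(x)|\le Cn^{-(s-2)/2}.$$

The tapered periodogram is $I_k=|\psi(\lambda_k)\omega_k|^2/2\pi$. The GPH estimator $\hat d_m$ is the least squares slope of $\log I_{2k+1}$ on $x_k=-2\log(2\sin(\lambda_{2k+1}/2))$, for $1\le k\le m$. Thus

$$\hat d_m=s_m^{-2}\sum_{k=1}^m\nu_k\log I_{2k+1},\qquad \nu_k=x_k-\frac1m\sum_{l=1}^mx_l,\qquad s_m^2=\sum_{k=1}^m\nu_k^2.$$

**Theorem 2 (GPH risk).** *Assume (Z) with $s=4$, (1) and (LM). Fix $\beta>0$ and suppose that, for some real $b$,*

$$\bigl|\log|\psi(x)|+d\log(2\sin(x/2))-b\bigr|\le Kx^\beta\quad\text{on }(0,\vartheta]. \tag{2}$$

*Then, for $n\ge N$, $m\ge2$ and $\lambda_{2m+1}\le\vartheta/2$,*

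$$E(\hat d_m-d)^2\le C\{(m/n)^{2\beta}+1/m\}.$$

*In particular, the risk is $O(n^{-2\beta/(2\beta+1)})$ when $m\asymp n^{2\beta/(2\beta+1)}$.*

### 1.3 Earlier work and what is new

The estimator is due to Geweke and Porter-Hudak [GPH]. Giraitis, Robinson and Samarov [GRS] established the optimal rate for Gaussian processes. Velasco [V] proved consistency of a pooled version for non-Gaussian linear processes.

The best previous forms of Theorems 1 and 2 that I know are Faÿ's: Theorem 1 of [F] for short memory, Theorem 6 for long memory, and Theorem 11 for the estimator. I know no other proofs of them. Section 5 derives all three from the statements above. The two arguments compare as follows.

| Step | In [F] | Here |
|---|---|---|
| Expansion for weighted sums | Quoted from the 14-page paper [FMS] | Proved in Section 2 |
| Control of the weights | Frequency-domain case analysis, a separate time-domain estimate, and localization sets (Lemmas 16, 17) | One envelope (Lemma 5) |
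| Non-degeneracy of $V_n$ | Lang–Soulier covariance asymptotics, analysis of the limit matrices, and a separate limit at low frequencies (Lemmas 8, 13–15) | One argument at fixed $n$ (Lemma 6) |
| GPH risk | A Hermite-rank inequality and separate treatment of low frequencies | Lipschitz continuity of a Gaussian integral |

The simplification also strengthens the results.

1. Under long memory, [F] assumes $\int|t|^s|\phi(t)|^p\,dt<\infty$. Here $\phi\in L^p$ suffices.
2. Under long memory and for $u\ge2$, [F] excludes the frequencies below some $K_0$. Here $K_0=1$.
3. The long-memory expansion needs only the size bounds (1), and holds on the whole band $(0,\vartheta]$.
4. The short-memory expansion needs $\sum|\psi_j|<\infty$ in place of $\sum|j|^{1/2+\delta}|\psi_j|<\infty$.
5. The GPH bound needs four moments in place of five.

**Borrowed ideas.** Expanding cumulants and inverting the Fourier transform is classical [BR]. Ball [B] and Rudelson and Vershynin [RV] bound integrals of products of characteristic functions by the Brascamp–Lieb inequality. Lemma 4 is a crude bound of that kind. We prove it directly by the Cauchy–Binet and AM–GM device familiar from the computation of the constant in Ball's form of that inequality. The decay of the taper kernel is from [HC]. The triangular structure of the taper and the oddness of $P_1$ are also used in [F].

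Apart from basic analysis and linear algebra, the only result we quote is the Marcinkiewicz–Zygmund inequality, in the form

$$E\Bigl|\sum_ja_jZ_j\Bigr|^s\le C_s\,E|Z_0|^s\Bigl(\sum_ja_j^2\Bigr)^{s/2}. \tag{3}$$

## 2. Weighted sums

**Proposition 3.** *Assume (Z). Let $S=\sum_jU_jZ_j\in\mathbb R^D$ have a covariance matrix with eigenvalues in $[1/M,M]$, and put $L=\sum_j|U_j|^s$. There are $L_0>0$ and $C$, depending only on $D,M,s,p$ and the law of $Z_0$, with the following property. If $L\le L_0$, then $S$ has a continuous density $q$ and*

$$\sup_x(1+|x|^s)\,|q(x)-\mathcal E_s(x)|\le CL.$$

This contains the theorem of [FMS], as stated in [F, Theorem 12]. It drops that theorem's localization condition, and its requirement of either an $\ell^1$ bound on the weights or weighted integrability of $\phi$.

We first note that

$$|\phi(x)|\le e^{-c\min(x^2,1)}. \tag{4}$$

Indeed, $\phi$ is uniformly continuous and in $L^p$, so it vanishes at infinity. Hence $|\phi|$ is not periodic, and so $|\phi(x)|<1$ for $x\ne0$. Near zero, $\phi(x)=1-x^2/2+o(x^2)$.

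**Lemma 4.** *If $W_j\in\mathbb R^D$ satisfy $\sum_jW_jW_j^\top=\mathrm{Id}$ and $|W_j|^2\le1/(2p)$, then*

$$\int_{\mathbb R^D}\prod_j|\phi(W_j\cdot t)|\,dt\le C.$$

*Proof.* For $a\ge2p$, (4) gives

$$\int|\phi|^a\le\int e^{-cax^2}dx+e^{-ca/2}\int|\phi|^p\le C_0\,a^{-1/2}. \tag{5}$$

Discard the zero vectors. For each set $B$ of $D$ indices, put $w_B=\det\bigl((W_j)_{j\in B}\bigr)^2$. The Cauchy–Binet formula, which extends to countable families by a limit, gives

$$\sum_Bw_B=1,\qquad \sum_{B\ni j}w_B=1-\det(\mathrm{Id}-W_jW_j^\top)=|W_j|^2.$$

Let $f_j(t)=|\phi(W_j\cdot t)|^{1/|W_j|^2}$. By the AM–GM inequality, with $B$ ranging over the sets with $w_B>0$,

$$\prod_j|\phi(W_j\cdot t)|=\prod_B\Bigl(\prod_{j\in B}f_j(t)\Bigr)^{w_B}\le\sum_Bw_B\prod_{j\in B}f_j(t).$$

Integrate the $B$-th term in the coordinates $(W_j\cdot t)_{j\in B}$. By (5) and Hadamard's inequality $w_B^{1/2}\le\prod_{j\in B}|W_j|$, the total is at most

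$$C_0^D\sum_Bw_B^{1/2}\prod_{j\in B}|W_j|\le C_0^D\Bigl(\sum_j|W_j|^2\Bigr)^D=(C_0D)^D.\qquad\square$$

*Proof of Proposition 3.* Let $\Phi(t)=\prod_j\phi(U_j\cdot t)$ be the characteristic function of $S$. It is $C^s$ by (3). Both $\Phi(t)$ and $\widehat{\mathcal E}_s(t)$ depend only on the numbers $U_j\cdot t$. After a linear change of variables we may therefore assume $V=\mathrm{Id}$, so that $\sum|U_j|^2=D$.

Write $L=\varepsilon^{s-2}$ and $T=\varepsilon^{-1/3}$. Taking $L_0$ small makes $T$ as large as we need. By Hölder's inequality and $s\ge3$,

$$\sum_j|U_j|^{l+2}\le D\varepsilon^l\quad(1\le l\le s-2),\qquad |U_j|\le L^{1/s}\le1/T. \tag{6}$$

For a function $F$ of class $C^s$ near $t$, put

$$\|F\|_t=\sum_{|\alpha|\le s}|\partial^\alpha F(t)|/\alpha!.$$

Leibniz's rule gives $\|FG\|_t\le\|F\|_t\|G\|_t$. By Fourier inversion, it suffices to prove

$$\int_{\mathbb R^D}\|\Phi-\widehat{\mathcal E}_s\|_t\,dt\le CL. \tag{7}$$

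*The region $|t|\le T/2$.* On $[-1,1]$ we have $|\phi-1|\le1/2$, so $\log\phi$ is $C^s$ there. Taylor's formula gives

$$\log\phi(x)=-\frac{x^2}2+\sum_{l=3}^{s-1}\frac{\kappa_l(ix)^l}{l!}+\rho(x),\qquad|\rho^{(a)}(x)|\le C|x|^{s-a}\quad(0\le a\le s).$$

Since $|U_j\cdot t|\le1/2$, we may define $A_{s-2}(t)=\sum_j\rho(U_j\cdot t)$. Then

$$\Phi(t)=e^{-|t|^2/2}\exp\bigl(A_1(t)+\dots+A_{s-2}(t)\bigr).$$

Put $w=\varepsilon(1+|t|)^3\le1$. By (6),

$$\|A_l\|_t\le C\varepsilon^l(1+|t|)^{l+2}\le Cw^l\qquad(1\le l\le s-2).$$

By the definition of $Q$,

$$\exp(A_1+\dots+A_{s-2})-Q=\sum_{m_1+2m_2+\dots+(s-2)m_{s-2}\,\ge\,s-2}\ \ \prod_{l=1}^{s-2}\frac{A_l^{m_l}}{m_l!}.$$

By submultiplicativity, the right side has $\|\cdot\|_t$ at most $w^{s-2}e^{C(s-2)}$. Therefore

$$\|\Phi-\widehat{\mathcal E}_s\|_t\le CL(1+|t|)^{4s}e^{-|t|^2/2},$$

and this region contributes at most $CL$ to (7).

*The region $|t|>T/2$.* By (6), the polynomial $Q$ has bounded coefficients. Hence $\widehat{\mathcal E}_s$ contributes at most $Ce^{-cT^2}$.

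To treat $\Phi$, assign each index $j$ independently and uniformly to one of $s+2$ classes. Let $V_a$ be the sum of $U_jU_j^\top$ over class $a$. In the Hilbert–Schmidt norm,

$$E\sum_a\Bigl\|V_a-\frac{\mathrm{Id}}{s+2}\Bigr\|^2\le\sum_j|U_j|^4\le D/T^2.$$

For large $T$ we can thus fix an assignment with $V_a\ge\mathrm{Id}/(2s+4)$ for every $a$. Factor $\Phi=\Phi_1\cdots\Phi_{s+2}$ accordingly. Each factor has three properties.

- Its derivatives of order at most $s$ are bounded by $C$, by (3).
- We have $\int|\Phi_a|\le C$, by Lemma 4 applied to the vectors $V_a^{-1/2}U_j$ of class $a$.
- We have $|\Phi_a(t)|\le e^{-cT^2}$ for $|t|>T/2$. This follows from (4), because (6) gives
$$\min\{(U_j\cdot t)^2,1\}\ge\frac{T^2}{4|t|^2}(U_j\cdot t)^2.$$

When $\Phi$ is differentiated at most $s$ times, every term in Leibniz's rule has two undifferentiated factors. Use the decay of one and the integrability of the other. This gives

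$$\int_{|t|>T/2}\|\Phi\|_t\,dt\le Ce^{-cT^2}\le CT^{-3(s-2)}=CL,$$

which completes the proof of (7). $\square$

## 3. Proof of Theorem 1

Write $\omega_k=\sum_jc_{k,j}Z_j$. To apply Proposition 3, we need $c_{k,j}=O(n^{-1/2})$ and two-sided bounds on $V_n(\mathbf k)$.

Let $H(x)=\sum_{t=1}^nh_te^{itx}$, and let $\langle x\rangle$ be the distance from $x$ to $2\pi\mathbb Z$. Then

$$|H(x)|+n^{-1}|H'(x)|\le Cn(1+n\langle x\rangle)^{-r-1}. \tag{8}$$

To see this, let $v(y)$ be $(1-e^{2\pi iy})^r$ or $y(1-e^{2\pi iy})^r$ on $(0,1]$, and zero elsewhere. The differences of order $r+1$ of the sequence $v(t/n)$ are $O(n^{-r-1})$, except for the $O(1)$ differences that straddle an endpoint. Those are $O(n^{-r})$, since $v$ vanishes to order $r$ there. Hence

$$|1-e^{ix}|^{r+1}\Bigl|\sum_tv(t/n)e^{itx}\Bigr|\le Cn^{-r}.$$

The sum is also at most $Cn$, and (8) follows. We shall combine (8) with the elementary inequality

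$$\langle\lambda\pm x\rangle\ge|\lambda-x|\qquad(\lambda,x\in[0,\pi]). \tag{9}$$

**Lemma 5.** *For admissible $k$, we have $\sup_j|c_{k,j}|\le Cn^{-1/2}$ and $E|\omega_k|^2\le C$.*

*Proof.* We have $c_{k,j}=n_r^{-1/2}|\psi(\lambda_k)|^{-1}\sum_th_te^{it\lambda_k}\psi_{t-j}$. Equivalently,

$$c_{k,j}=\frac1{2\pi}\int_{-\pi}^\pi F_k(x)e^{ijx}dx,\qquad F_k(x)=\frac{\psi(x)H(\lambda_k-x)}{\sqrt{n_r}\,|\psi(\lambda_k)|}.$$

By Parseval's identity, $E|\omega_k|^2=\frac1{2\pi}\int|F_k|^2$.

Under (SM), the first claim follows from $\sum|\psi_j|\le K$. The second follows from (1) and $\frac1{2\pi}\int|H|^2=n_r$.

Under (LM), put

$$\gamma=r+1-\max(\delta,-\Delta)>1,\qquad R_k(y)=(1+1/|y|)^\delta(1+|y-k|)^{-\gamma}.$$

For $y>0$ we have $y/k\le1+|y-k|$ and $k/y\le(1+1/y)(1+|y-k|)$. So, for either sign of $d$,

$$(k/y)^d\le(1+1/y)^\delta(1+|y-k|)^{|d|}. \tag{10}$$

Combining (1) and (8)–(10), we obtain

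$$|F_k(\lambda_y)|\le C\sqrt n\,R_k(|y|)\qquad(0<|y|\le n/2). \tag{11}$$

Since $2\delta<1<\gamma$, splitting at $|y|=1$ shows that

$$\sup_{k\in\mathbb Z}\int_{\mathbb R}(1+1/|y|)^{2\delta}(1+|y-k|)^{-\gamma}dy<\infty. \tag{12}$$

This integrand dominates both $R_k$ and $R_k^2$. Substituting $x=\lambda_y$ gives $\int|F_k|\le Cn^{-1/2}$ and $\int|F_k|^2\le C$. $\square$

**Lemma 6.** *For admissible $k_1<\dots<k_u$, we have $V_n(\mathbf k)\ge c\,\mathrm{Id}$.*

*Proof.* Let $\theta\in\mathbb C^u$ be a unit vector and let $Y=2\operatorname{Re}\sum_b\theta_b\omega_{k_b}$. We must show that $EY^2\ge c$. Put $\sigma_b=|\psi(\lambda_{k_b})|$. By Parseval's identity,

$$EY^2=\frac{n^2}{2\pi n_r}\int_{-\pi}^\pi|\psi G|^2,\qquad G(x)=\sum_b\frac{\theta_bH(\lambda_{k_b}-x)+\overline{\theta_bH(\lambda_{k_b}+x)}}{n\sigma_b}.$$

It suffices to find an interval of length $c/n$ on which $|\psi G|\ge c$. By (1) and $|d|\le r$,

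$$\sigma_a/\sigma_b\le C(1+|k_a-k_b|)^r. \tag{13}$$

We first find one point where $|\psi G|$ is large. For integer $l$, the binomial theorem gives

$$H(\lambda_l)=n\sum_{j=0}^r(-1)^j\binom rj\mathbf 1\{n\text{ divides }l+j\}.$$

Since $0<k_a+k_b<n-r$, it follows that

$$\sigma_aG(\lambda_{k_a})=\theta_a+\sum_{b:\ 0<k_a-k_b\le r}(-1)^{k_a-k_b}\binom r{k_a-k_b}\frac{\sigma_a}{\sigma_b}\,\theta_b.$$

This $u\times u$ system is triangular with unit diagonal, and its entries are bounded by (13). Its inverse is therefore bounded. Hence $\sigma_a|G(\lambda_{k_a})|\ge c_1$ for some $a$, where $c_1>0$ is a constant.

Now let $\lambda_{k_a}-1/n\le x\le\lambda_{k_a}$. Then $n|\lambda_{k_b}-x|\ge|k_a-k_b|$ for all $b$. So (8), (9) and (13) give

$$\sigma_a|G'(x)|\le Cn\sum_b\frac{\sigma_a}{\sigma_b}(1+|k_a-k_b|)^{-r-1}\le Cn.$$

Thus $\sigma_a|G|\ge c_1/2$ on $[\lambda_{k_a}-c/n,\lambda_{k_a}]$ for a small $c$. This interval lies in $[\lambda_{k_a}/2,\lambda_{k_a}]$, where $|\psi|\ge c\sigma_a$ by (1). $\square$

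*Proof of Theorem 1.* We have $S_n(\mathbf k)=\sum_jU_jZ_j$ with $U_j=(c_{k_1,j},\dots,c_{k_u,j})$. By Lemmas 5 and 6, the eigenvalues of $V_n(\mathbf k)$ lie in a fixed interval $[1/M,M]$, and

$$\sum_j|U_j|^s\le\sup_j|U_j|^{s-2}\operatorname{tr}V_n(\mathbf k)\le Cn^{-(s-2)/2}.$$

Apply Proposition 3. $\square$

## 4. Proof of Theorem 2

In this section $n$ is large and all Fourier frequencies considered lie in $(0,\vartheta/2]$. In particular, they are admissible.

**Step 1: second moments.** Since $\lambda_k\le\pi/2$, we have $\langle\lambda_k-x\rangle\ge|\lambda_k-x|/3$ for $|x|\le\pi$. Using this in place of (9) sharpens (11) to

$$|F_k(\lambda_y)|\le C\sqrt n\,R_k(y).$$

For any integers $k,l$ and any $y$, one of $|y-k|$ and $|y-l|$ is at least $|k-l|/2$. So (12) gives $\int R_kR_l\le C(1+|k-l|)^{-\gamma}$. Parseval's identity and $R_l(-y)=R_{-l}(y)$ now yield

$$|E\omega_k\bar\omega_l|\le C(1+|k-l|)^{-\gamma},\qquad|E\omega_k\omega_l|\le C(k+l)^{-\gamma}. \tag{14}$$

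Next,

$$E|\omega_k|^2-1=\frac1{2\pi n_r}\int_{-\pi}^\pi\Bigl(\frac{|\psi(x)|^2}{|\psi(\lambda_k)|^2}-1\Bigr)|H(\lambda_k-x)|^2dx.$$

Substitute $x=\lambda_y$. The range $|y-k|>k/2$ contributes at most $C\int_{|y-k|>k/2}R_k^2\le Ck^{-\gamma}$. On the remaining range, (2) shows that the bracket is $O(|y-k|/k+\lambda_k^\beta)$. By (8) and $r\ge1$, that range contributes $O(1/k+\lambda_k^\beta)$. Together with the bound on $E\omega_k^2$ in (14), this gives

$$\|V_n(k)-\tfrac12\mathrm{Id}\|\le C(1/k+\lambda_k^\beta). \tag{15}$$

**Step 2: logarithmic moments.** Let $\eta_k=\log|\omega_k|^2$. For $x,x'\in\mathbb R^2$, put $g_1(x)=\log|x|^2$ and $g_2(x,x')=g_1(x)g_1(x')$. For $u=1,2$, define

$$\Gamma_u(V)=\int_{\mathbb R^{2u}}g_u\,\varphi_V.$$

We claim that $S=S_n(\mathbf k)$ and $V=V_n(\mathbf k)$ satisfy

$$|Eg_u(S)-\Gamma_u(V)|\le C\epsilon_n,\qquad\text{where }\epsilon_n=n^{-1}\log^4n. \tag{16}$$

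Theorem 1 with $u=1$ and $s=3$ bounds the density of $\omega_k$ by $C/(1+|x|^3)$. Hence $E\eta_k^4\le C$, and so $Eg_u(S)^2\le C$. By the Cauchy–Schwarz and Chebyshev inequalities, the event $|S|>n$ contributes $O(1/n)$ to $Eg_u(S)$. The same holds for the Gaussian integral.

On the ball $|x|\le n$, use Theorem 1 with $s=4$. Here $\mathcal E_4=\varphi_V+P_1$. The function $P_1$ is odd and $g_u$ is even, so $g_uP_1$ integrates to zero over the ball. The remaining error is at most

$$\frac Cn\int_{|x|\le n}\frac{|g_u(x)|}{1+|x|^4}dx\le\frac Cn\Bigl(\int_{z\in\mathbb R^2,\,|z|\le n}\frac{|g_1(z)|}{1+|z|^2}dz\Bigr)^u\le C\epsilon_n.$$

This proves (16).

Differentiation under the integral shows that $\Gamma_u$ is Lipschitz on the compact convex set of symmetric matrices with eigenvalues in $[1/M,M]$. At the block-diagonal part of $V_n(k,l)$, the value of $\Gamma_2$ is $\Gamma_1(V_n(k))\Gamma_1(V_n(l))$. Hence (14)–(16) give

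$$\begin{aligned}|\operatorname{Cov}(\eta_k,\eta_l)|&\le C\{(1+|k-l|)^{-\gamma}+\epsilon_n\},\\ |E\eta_k-\Gamma_1(\tfrac12\mathrm{Id})|&\le C\{1/k+\lambda_k^\beta+\epsilon_n\}.\end{aligned} \tag{17}$$

For $k=l$, the first bound follows from $E\eta_k^4\le C$.

**Step 3: summation.** If $k\le m/2$ and $3m/4\le l\le m$, then $(2l+1)/(2k+1)\ge4/3$. Since $\cot(x/2)\ge1/x$ on $(0,\pi/2]$, it follows that $x_k-x_l\ge\log(4/3)$. Each of these two ranges contains at least $m/4$ indices, so

$$s_m^2=m^{-1}\sum_{k<l}(x_k-x_l)^2\ge cm.$$

By (2),

$$\log I_{2k+1}=\text{const}+d\,x_k+\eta_{2k+1}+O((m/n)^\beta),$$

with a deterministic error term. Also $\sum\nu_k=0$ and $\sum\nu_kx_k=s_m^2$. The Cauchy–Schwarz inequality and (17) give

$$(E\hat d_m-d)^2\le Cs_m^{-2}\sum_{k=1}^m\{k^{-2}+(m/n)^{2\beta}+\epsilon_n^2\}\le C\{1/m+(m/n)^{2\beta}+\epsilon_n\}.$$

Using (17), $|\nu_k\nu_l|\le(\nu_k^2+\nu_l^2)/2$ and $\gamma>1$, we also get

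$$\operatorname{Var}\hat d_m\le Cs_m^{-2}(1+m\epsilon_n)\le C(1/m+\epsilon_n).$$

Finally, for every $m$,

$$\epsilon_n\le Cn^{-2\beta/(2\beta+1)}\le C\max\{1/m,(m/n)^{2\beta}\}.\qquad\square$$

## 5. Recovering Faÿ's theorems

Assumption (A1) of [F] implies (Z). Our $S_n(\mathbf k)$ and $V_n(\mathbf k)$ are those of [F], and for $r=1$ our $\hat d_m$ is the least squares estimator defined there. It remains to check the filter classes.

**Short memory.** Filters in the class $\mathcal G(\alpha,\beta,\delta)$ of [F] satisfy $\sum|\psi_j|\le\beta$ and $|\psi|\ge\alpha$. So (1) and (SM) hold with $\vartheta=\pi$, and Theorem 1 gives [F, Theorem 1].

**Long memory.** Theorems 6 and 11 of [F] take $r\ge1$ and $d\in[\Delta,\delta]$, with $-r+1/2<\Delta\le0<\delta<1/2$. Thus (LM) holds. The classes used there satisfy $\mathcal F_{\rm global}\subset\mathcal F_{\rm local}$. With $\psi^*(x)=(1-e^{ix})^d\psi(x)$, the definition of $\mathcal F_{\rm local}$ includes

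$$\sum_t|\psi_{t+1}-\psi_t|\le\mu\inf_{0<x\le\vartheta}x^d|\psi(x)|, \tag{18}$$

$$|\psi^*(x)-\psi^*(0)|\le\mu x^\beta\inf_{(0,\vartheta]}|\psi^*|\qquad(0<x\le\vartheta). \tag{19}$$

These are condition (4.2) of [F] at $j=0$ and condition (4.3). Both infima are positive.

Multiplying $\psi$ by a positive constant changes neither $S_n(\mathbf k)$ nor $\hat d_m$. So we may take the infimum in (18) to be $1$, which gives the lower bound in (1).

By (19), $\sup|\psi^*|\le(1+2\mu\pi^\beta)\inf|\psi^*|$ on $(0,\vartheta]$. Since $|\psi^*(x)|\asymp x^d|\psi(x)|$, the upper bound in (1) holds on $(0,\vartheta]$. By (18), the function $(1-e^{ix})\psi(x)$ is continuous and bounded by $\mu$. Thus the class, as defined, allows no poles away from zero, and the upper bound holds on $[\vartheta,\pi]$ too.

Lastly, (19) gives $\bigl|\log|\psi^*(x)|-\log|\psi^*(0)|\bigr|\le\mu x^\beta$, which is (2). All these constants are uniform over the class.

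Theorem 1 therefore gives [F, Theorem 6], with $K_0=1$, for both classes and all $k\le\tilde n$ with $\lambda_k\le\vartheta$. If $m_n\to\infty$ and $m_n/n\to0$, the frequency restrictions in Theorems 1 and 2 hold for large $n$. So Theorem 2 gives [F, Theorem 11]. Integrating the bound in Theorem 1 against a test function gives the moment expansions [F, Corollaries 2 and 7].

**A misprint in [F].** The global case of [F, Theorem 6] is printed with the range $k\le\vartheta\tilde n$, which reaches frequencies near $\pi\vartheta$. It has to be read as $\lambda_k\le\vartheta$, because the class bounds $|\psi|$ from below only on $(0,\vartheta]$.

With the printed range the statement fails. Take $\vartheta=r=u=1$, $s=3$, uniform innovations, and

$$\psi(x)=1-\frac{1-\cos x}{1-\cos x_0},\qquad x_0\in[2,3].$$

These filters lie in a single global class, with $d=0$ and $\beta=1$. Fix a large $n$ and $k$ with $\lambda_k\in(2,3)$. Let $x_0\to\lambda_k$, so that $\sigma=|\psi(\lambda_k)|\to0$. The vector $\sigma S_n(k)$ stays in a fixed ball, of radius $\varrho$ say, and its covariance has a nonzero limit. Suppose it has a density. At distance $2\varrho/\sigma$ along the top eigenvector of $V=V_n(k)$, we then have $q=0$ while $\varphi_V\ge c_n\sigma^2$. The weighted error is thus at least of order $1/\sigma$, which is unbounded.
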